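# Differentiable eigenvalues of unbounded operators by compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kriegl and Michor on curves of self-adjoint operators with compact resolvent and fixed domain. One compactness argument selects all eigenvalue branches so that they have Taylor expansions at every point, and such branches are automatically regular. A $C^1$ curve suffices for $C^1$ eigenvalues, and a $C^2$ curve for twice differentiable ones.

**Theorem.** *Let $A(t)$, $t\in\mathbb R$, be self-adjoint operators with compact resolvent in a Hilbert space $H$, all with the same domain $V$. The following parameterizations exist on all of $\mathbb R$.*

- **(A)** *For real analytic $A$: a real analytic one of the eigenvalues and eigenvectors.*
- **(B)** *For $A$ of class $C^\infty$ whose unequal continuously parameterized eigenvalues never have contact of infinite order: a smooth one of the eigenvalues and eigenvectors.*
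- **(C)** *For $A$ of class $C^2$: a twice differentiable one of the eigenvalues.*
- **(D)** *For $A$ of class $C^1$: a $C^1$ one of the eigenvalues.*

This is the theorem of Kriegl and Michor [5], who assume $C^\infty$ in (C) and $C^{1,\alpha}$ in (D). Part (A) goes back to Rellich [9], and (B) to [1], 7.8. Rainer [8] extended the theorem to normal operators and obtained (C) for $C^{2,\alpha}$ curves. For matrices, (D) is due to Rellich [10], see also [3], II, 6.8, and (C) to Rainer [8].

The main work in [5] is to fit the branches together. It takes an induction on the multiplicity, with separate arguments at isolated and non-isolated collisions, a second induction to complete partial parameterizations, and an extension of maximal families. Part (C) also rests on the theorem on roots of hyperbolic polynomials in [4]. A similar induction is used in the recent treatment [7]. Here all of this is replaced by claim (6), which serves for all four parts, and by the short computation in claim (7).

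Several tools are borrowed. Claims (1) and (2) are the classical reduction process, see [3], II, §2.3 and [1], 7.6. The bound in (5) is a form of claim (7) of [5], see also [6]. Statements like our claim (7) are known for matrices, see [3], II, 5.7 and 6.8. The transport equation at the end is Kato's, [3], II, §4.2. Passing from finitely many conditions to all by Tychonoff's theorem is a standard device [2]; we have not seen it applied to this problem.

### Definitions and remarks

We take $H$ complex; in the real case, complexify and choose all bases real. We give $V$ the graph norm of $A(0)$, so that $A(t)\in L(V,H)$ by the closed graph theorem. As in [5], regularity is meant weakly: a curve $T$ of bounded operators between Hilbert spaces is $C^k$ if all functions $\langle T(t)u,v\rangle$ are $C^k$. Here $k=\infty$ and $k=\omega$ (real analytic) are allowed, and then $k-r=k$ for finite $r$.

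A *continuous eigenvalue* is a continuous function $\lambda$ on an interval with $\lambda(t)\in\sigma(A(t))$. A *parameterization* is a family $(\lambda_j)$ of functions that lists, at each $t$, the eigenvalues of $A(t)$ with their multiplicities. We use the hypothesis of (B) only in this form: if two members of a continuous parameterization differ by $O(|t-s|^r)$ for every $r$, then they coincide near $s$.

A continuous function $\lambda$ has an *expansion of order $r$* at $s$ if $\lambda(s+h)=p(h)+o(|h|^r)$ for a polynomial $p$ of degree at most $r$.

The supplements in [5] are also covered. There (C1) is a special case of our (C), and (D2) is claim (3) below for $r=1$. Our proof uses the regularity of $A$ only through the conclusions of the Resolvent Lemma. So (C) and (D) remain true if $A$ is merely locally Lipschitz into $L(V,H)$ and its resolvent is jointly $C^2$, respectively $C^1$, into $L(H,H)$. This gives (C2) and (D1). Those two statements list no bound on $A$ itself, but their proof in [5] uses one, and the example below shows that it cannot be omitted.

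### The open problem

Kriegl and Michor asked for a $C^1$ curve whose eigenvalues have no $C^1$ parameterization. By (D) there is no such curve.

### Application

Let $\Delta$ be the Dirichlet Laplacian of a bounded open set in $\mathbb R^n$. Let $q(t,x)$ be real, measurable in $x$ and $C^1$ in $t$, with $q$ and $\partial_tq$ bounded. By dominated convergence $-\Delta+q(t,\cdot)$ is a $C^1$ curve, so it has $C^1$ eigenvalues. The continuity of $\partial_tq$ in $t$ need not be uniform in $x$.

**Resolvent Lemma.** *Let $A$ be $C^k$, $1\le k\le\omega$. Then $A$ is locally Lipschitz for the norm of $L(V,H)$. The resolvent $R(t,\zeta)=(A(t)-\zeta)^{-1}$ has an open domain in $\mathbb R\times\mathbb C$ and is norm continuous into $L(H,V)$. If a circle $\gamma$ avoids $\sigma(A(s))$ and $f$ is a polynomial, then $t\mapsto\int_\gamma f(\zeta)R(t,\zeta)\,d\zeta$ is $C^k$ near $s$.*

**Proof.** The difference quotients of a $C^1$ curve $T$ on a compact interval are weakly bounded, hence bounded in norm. So $T$ is locally Lipschitz and its weak derivative $T'$ is locally bounded. Since inversion is continuous on the open set of invertible operators, the first two assertions follow.

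A product of bounded factors converges weakly if one factor converges weakly and the others in norm. Applied to difference quotients, this gives
$$(ST)'=S'T+ST',\qquad \partial_tR=-RA'R$$
for $C^1$ curves, and it shows that the right sides are weakly continuous. By induction, for $k\le\infty$, products of $C^k$ curves are $C^k$, and so is $R(\cdot,\zeta)$. The derivatives of $R$ are sums of products of $R,A',A'',\dots$, so each is bounded uniformly for $\zeta\in\gamma$ and $t$ near $s$. We may therefore differentiate under the integral.

A $C^\infty$ curve $T$ is smooth in norm, by Taylor's formula and the local bounds on its derivatives. If $T$ is $C^\omega$ and $I$ is a compact interval, then every pair $(u,v)$ lies in one of the closed sets
$$\{(u,v):|\langle T^{(n)}(t)u,v\rangle|\le m^{n+1}n!\ \text{ for all } n\ge0,\ t\in I\},\qquad m\in\mathbb N.$$
By Baire's theorem one of them has an interior point, whence $\|T^{(n)}(t)\|\le Cm^nn!$ on $I$. So $T$ is analytic in norm. For $k=\omega$ it follows that $A$ extends holomorphically near $s$, and with it $R$ and the integral. ∎

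### Resolvent example

This example is not needed for the theorem. On $\ell^2$ let $K_0e_n=2^{-n}e_n$ for $n\ge1$. Take a smooth curve $u(x)$ of unit vectors, with each derivative bounded, such that $u(x)=e_1$ for $x\le1$ and $u(x)\in\operatorname{span}(e_n,e_{n+1})$ for $n\le x\le n+1$. Put $K(t)=K_0$ for $t\le0$, and
$$K(t)=K_0-3\cdot2^{-1/t}\,\langle\,\cdot\,,u(1/t)\rangle\,u(1/t)\qquad(t>0).$$
Then $K$ is smooth in norm. For $t>0$ it differs from $K_0$ only on one coordinate plane, where it has one positive and one negative eigenvalue. So the operators $A(t)=K(t)^{-1}$ have a common domain and the smooth compact resolvent $K(1-\zeta K)^{-1}$. They have a negative eigenvalue exactly for $t>0$, and $0$ is never an eigenvalue. Hence there is not even a continuous parameterization.

### Proof of the theorem

Let $A$ be $C^k$ with $k\ge1$. We write $h=t-s$ throughout. The letter $B$ stands either for $A$ or for a continuous curve of Hermitian matrices.

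**(1) Claim.** *Let $B$ be $C^k$, where $k=0$ is allowed for matrices, and let $z$ be an eigenvalue of $B(s)$ of multiplicity $N$. For small $\varepsilon>0$ and $t$ near $s$, the points $z\pm\varepsilon$ are not eigenvalues of $B(t)$, and there are $C^k$ curves of isometries $U$ on $\mathbb C^N$ and of Hermitian matrices $M$ with*
$$BU=UM,\qquad M(s)=z.$$
*The range of $U(t)$ is the spectral subspace of $B(t)$ for $(z-\varepsilon,z+\varepsilon)$.*

Let $\gamma$ be the circle of radius $\varepsilon$ about $z$, with no other eigenvalue of $B(s)$ on or inside it. The spectral projections $P=-\frac1{2\pi i}\int_\gamma(B-\zeta)^{-1}d\zeta$ are norm continuous, so their rank is $N$ near $s$. Both $P$ and $BP=-\frac1{2\pi i}\int_\gamma\zeta(B-\zeta)^{-1}d\zeta$ are $C^k$. Let $E$ be an isometry of $\mathbb C^N$ onto $\ker(B(s)-z)$. The matrix $G=E^*PE$ is close to $1$, and we take
$$U=PEG^{-1/2},\qquad M=U^*BU=G^{-1/2}E^*BPE\,G^{-1/2}.$$

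**(2) Claim.** *Let $r\le k$ be finite and $z\in\sigma(A(s))$. For $t$ in some interval $[s-\delta,s+\delta]$, the spectral subspace of $A(t)$ from (1) is the orthogonal sum of the ranges of finitely many isometries $U_p(t)$ with*
$$AU_p=U_pM_p,\qquad M_p(t)=p(h)+h^rB_p(t),\qquad B_p(s)=0.$$
*The indices $p$ are distinct real polynomials of degree at most $r$ with $p(0)=z$. The $U_p$ and the Hermitian matrices $B_p$ are $C^{k-r}$.*

For $r=0$ this is (1). If it holds for some $r<k$, then $B_p=hD$, where $D(t)=\int_0^1B_p'(s+\tau h)\,d\tau$ is $C^{k-r-1}$. Apply (1) to $D$ at each eigenvalue $c$ of $D(s)$. This splits $M_p$ into blocks of the required form, with polynomials $p+ch^{r+1}$.

**(3) Claim.** *Let $\delta$ in (2) be small enough. Every continuous eigenvalue $\lambda$ on $\mathbb R$ with $\lambda(s)=z$ follows a single block $M_{p_-}$ on $[s-\delta,s)$ and a single block $M_{p_+}$ on $(s,s+\delta]$. These blocks are determined by $\lambda(s-\delta)$ and $\lambda(s+\delta)$. The function $\lambda$ has an expansion of order $r$ at $s$ if and only if $p_-=p_+$. In a continuous parameterization, a block of size $N_p$ is followed by exactly $N_p$ members on each side of $s$.*

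The eigenvalues of $M_p$ are $p(h)+o(|h|^r)$. Two distinct polynomials of degree at most $r$ differ by at least $c|h|^r$ for small $h$, with $c>0$. So we may assume that the blocks have pairwise disjoint spectra for $0<|h|\le\delta$.

A continuous eigenvalue cannot cross $z\pm\varepsilon$ while $|h|\le\delta$. It therefore lies in $(z-\varepsilon,z+\varepsilon)$ at such a time exactly if its value at $s$ is $z$. For such an eigenvalue $\lambda$, the closed conditions $\det(M_p(t)-\lambda(t))=0$ partition each of the two half intervals. By connectedness, one of them holds throughout each half. All assertions follow.

Next, let $\lambda$ be a continuous eigenvalue of $B$, and let $w$ be a unit eigenvector of $B(t)$ for $\lambda(t)$. For $t$ near $s$, the point of $\sigma(B(s))$ closest to $\lambda(t)$ is $\lambda(s)$. So the spectral theorem gives
$$|\lambda(t)-\lambda(s)|\le\|(B(s)-\lambda(t))w\|=\|(B(s)-B(t))w\|.\tag{4}$$

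**(5) Claim.** *For each compact interval $I$ there is a constant $C_I$ such that $\operatorname{arsinh}\lambda$ is $C_I$-Lipschitz for every continuous eigenvalue $\lambda$ of $A$ on a subinterval of $I$. Moreover, a continuous parameterization exists on $\mathbb R$.*

In (4) with $B=A$ we have $w=(\lambda(t)-i)R(t,i)w$. The Resolvent Lemma therefore gives
$$\limsup_{t\to s}\frac{|\lambda(t)-\lambda(s)|}{|t-s|}\le C_I\sqrt{1+\lambda(s)^2}.$$
So the Dini derivatives of $\operatorname{arsinh}\lambda$ are bounded by $C_I$, which proves the first assertion.

Now let $I$ be so short that some real $a$ is not an eigenvalue for any $t\in I$. Let $\lambda_j(t)$ be the $j$-th eigenvalue above $a$, or $\infty$ if there is none. If $b>a$ is not in $\sigma(A(s))$, the number of eigenvalues in $(a,b)$ is constant near $s$, being the rank of a norm continuous projection. Hence $\lambda_j:I\to(a,\infty]$ is continuous. By the first assertion it is finite everywhere or nowhere on $I$. Treating the eigenvalues below $a$ likewise, we get a continuous parameterization on $I$. Divide $\mathbb R$ into consecutive intervals of this kind and match the values at their end points.

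**(6) Claim.** *There is a continuous parameterization whose members have expansions of every finite order $r\le k$ at every point of $\mathbb R$.*

Fix one continuous parameterization. Let $X$ be the set of all continuous parameterizations $(\lambda_j)$ with the same index set and the same values $\lambda_j(0)$. By (5) and the discreteness of the spectrum, each coordinate $\lambda_j(t)$ takes only finitely many values on $X$. So $X$ lies in a product of finite discrete sets, indexed by the pairs $(j,t)$.

The set $X$ is closed in this product. Indeed, the Lipschitz bounds of (5) pass to the closure and ensure continuity. They also show that for given $(t,z)$ only finitely many indices $j$ can have $\lambda_j(t)=z$, so each multiplicity condition involves only finitely many coordinates. By Tychonoff's theorem, $X$ is compact.

Let $X_{s,r}\subseteq X$ consist of the parameterizations all of whose members have an expansion of order $r$ at $s$. By (3), this property of $\lambda_j$ is decided by $\lambda_j(s)$ and $\lambda_j(s\pm\delta)$, where $\delta$ depends only on $s$, $r$ and the value $\lambda_j(s)$. Hence $X_{s,r}$ is closed.

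Given an element of $X$, cut all its members at $s$. By (3), each block at each eigenvalue of $A(s)$ is followed by equally many left and right halves. Rejoin the halves block by block, and give each new function the index of a half containing $t=0$. The result lies in $X_{s,r}$, and the germs at any point other than $s$ have only been permuted.

We can do this at finitely many points in turn, with the largest order required. So the closed sets $X_{s,r}$ have the finite intersection property. By compactness they have a common element, which proves (6).

### Proof of (D)

The members given by (6) are differentiable, so the following claim suffices.

**(7) Claim.** *If $B$ is $C^1$, then every differentiable eigenvalue $\lambda$ of $B$ is $C^1$.*

Fix $s$ and put $z=\lambda(s)$. Near $s$, the function $\lambda$ is an eigenvalue of the matrix $M$ from (1). Write
$$M(t)=z+hD(t),\qquad\lambda(t)=z+h\,\nu(t).\tag{8}$$
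Then $D$ and $\nu$ are continuous, with $D(s)=M'(s)$ and $\nu(s)=\lambda'(s)$. Away from $s$, the function $\nu$ is a differentiable eigenvalue of the $C^1$ curve $D$, so $|\nu'|\le\|D'\|$ by (4). Thus, as $t\to s$,
$$|\lambda'(t)-\nu(t)|=|h\,\nu'(t)|\le\|hD'(t)\|=\|M'(t)-D(t)\|\to0.$$
Hence $\lambda'(t)\to\nu(s)=\lambda'(s)$. ∎

### Proof of (C)

Let $\lambda$ be a member of the parameterization from (6), fix $s$, and use (8) again. Now $M$ is $C^2$, so $D$ is $C^1$. Its eigenvalue $\nu$ is differentiable also at $s$, because $\lambda$ has an expansion of order $2$ there. By (7), applied to $D$, the function $\nu$ is $C^1$. Therefore
$$\frac{\lambda'(t)-\lambda'(s)}{h}=\frac{\nu(t)-\nu(s)}{h}+\nu'(t)\to2\nu'(s)\qquad(t\to s).$$
So $\lambda$ is twice differentiable at $s$. ∎

### Proof of (A) and (B)

Here $k=\omega$ or $k=\infty$, so $C^k$ curves are $C^k$ in norm, as shown in the proof of the Resolvent Lemma. Take the parameterization from (6), and fix $s$ and $z\in\sigma(A(s))$. Only finitely many members pass through $(s,z)$. Choose $r$ so large that any two of them with the same expansion of order $r$ agree to infinite order at $s$.

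By (3), the members with expansion $p$ list the eigenvalues of $M_p$. In case (B) they coincide near $s$ by hypothesis. In case (A) the trace-free part of $M_p$ is analytic and vanishes to infinite order at $s$, so it is zero. In both cases $M_p$ is scalar near $s$. Hence all members are $C^k$. Moreover, the closed set on which two members agree to infinite order is also open, so it is empty or $\mathbb R$. Thus two members belong to the same block exactly if they are the same function.

Let $\lambda$ be a function that occurs $m$ times in the parameterization, and let $p$ be its block at $s$. Near $s$, the projections $U_pU_p^*$ have rank $m$ and are $C^k$. For $t\ne s$ they project onto $\ker(A(t)-\lambda(t))$. By continuity these local curves agree on overlaps, and they define a $C^k$ curve $Q$ on $\mathbb R$. By (2), the projections belonging to the different functions $\lambda$ decompose $H$ orthogonally at every $t$.

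Finally, solve the linear equation
$$W'=[Q',Q]\,W,\qquad W(0)=1.$$
Its solution is $C^k$ on $\mathbb R$, and it is unitary because $[Q',Q]$ is skew-adjoint. Differentiating $Q^2=Q$ gives $[[Q',Q],Q]=Q'$, so $W^*QW$ is constant. Thus $W(t)$ carries an orthonormal basis of the range of $Q(0)$ to one of the range of $Q(t)$. Doing this for every $\lambda$ gives a $C^k$ orthonormal basis of eigenvectors. ∎
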